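\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EBM}{\mathrm{EBM}}
\newcommand{\ABM}{\mathrm{ABM}}
\newcommand{\sd}{\succeq^{sd}}
\newcommand{\ld}{\succeq^{ld}}
\newcommand{\tp}{\mathit{top}}

\title{Lying and Being Imitated:\\ One Lemma for the Fairness and Strategyproofness\\ of the Eager Boston Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the assignment problem, indivisible items are matched to agents on the basis of their rankings. Guo, Sikdar, Xia, Cao, and Wang proved that the \emph{eager Boston mechanism} has four properties at once: ex-post favoring-eagerness-for-remaining-items, sd-weak-envy-freeness, strong equal treatment of equals, and sd-weak-strategyproofness. We give a short, self-contained proof of this theorem. The first property is read off from the definition. The other three follow from a single lemma: an agent's allocation cannot improve lexicographically if she misreports while any of the others copy her true ranking. The lemma is proved by inspecting one lottery. The same argument shows that the adaptive Boston mechanism with a uniformly random priority order is sd-weak-envy-free, which those authors left open.
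\end{abstract}

\section{Introduction}

In the \emph{assignment problem} \citep{HZ79}, each of $n$ agents ranks $n$ items and must receive exactly one of them. A planner who allocates school seats or rooms often wants to give as many agents as possible their first choices. The Boston mechanism \citep{AS03} does so, but an agent may be better off with another agent's allocation, or with the allocation she would get by lying.

\citet{GSXCW23a} showed that these defects can be mitigated. In their \emph{eager Boston mechanism} (EBM), the remaining agents repeatedly apply for their favorite remaining items, and each contest is settled by a new lottery. Their main theorem (Theorem~1 of that paper) states that EBM satisfies \emph{ex-post favoring-eagerness-for-remaining-items} (ep-FERI), an efficiency property which implies first-choice maximality and Pareto-efficiency ex post, together with \emph{sd-weak-envy-freeness} (sd-WEF), \emph{strong equal treatment of equals} (SETE), and \emph{sd-weak-strategyproofness} (sd-WSP). The last three properties are proved separately, by several pages of comparisons between sets of executions. This raises the question that we answer here: \emph{Is there one simple reason why EBM is both fair and hard to manipulate?}

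\subsection{Our Contributions}

\paragraph{A proof from one lemma.}
Envy compares two agents in one profile. This is awkward for EBM, because the two agents may leave in different rounds. We instead exchange their preferences and follow \emph{one} agent in two profiles. From the viewpoint of agent $j$, exchanging preferences with $k$ means that $j$ lies and $k$ imitates her. Lemma~\ref{lem:main} says that no combination of lying and being imitated helps $j$ lexicographically. Indeed, in the first round affected by the change, she either passes over her favorite remaining item or meets more rivals for it. Lexicographic versions of sd-WSP and sd-WEF are two instances of the lemma, and the second implies SETE. This proves the full theorem (Theorem~\ref{thm:ebm}) with no induction on ranks, no formula for the probability of an execution, and no outside result.

\paragraph{Fairness of the adaptive Boston mechanism.}
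The argument also works when all contests are settled by one uniformly random priority order (Theorem~\ref{thm:abm}). So the resulting \emph{adaptive Boston mechanism} (ABM) satisfies sd-WEF. This is the entry marked ``?'' in Table~1 of \citet{GSXCW23a}.

\subsection{Related Work}

Table~\ref{tab:proofs} compares our proof with the earlier arguments known to us. The original proof already uses the fact that passing over an item forfeits either the item or the certainty of getting it, and it exchanges the roles of two agents within executions. Our verification of ep-FERI is the original one, condensed.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.7cm}|p{3.9cm}|p{2.6cm}|p{3.9cm}|}
\hline
 & sd-WEF & SETE & sd-WSP\\\hline
\citet{GSXCW23a} & induction on ranks with three invariants & pairing of sets of executions & induction on ranks with two invariants\\\hline
\citet{GSXCW23b} & lexicographic comparison of rounds in which both agents apply & -- & --\\\hline
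\citet{MS21} & -- & -- & two axioms on adjacent swaps and a decomposition theorem\\\hline
This paper & Lemma~\ref{lem:main} & Lemma~\ref{lem:main} & Lemma~\ref{lem:main}\\\hline
\end{tabular}
\caption{Arguments for the fairness and strategyproofness of EBM.}\label{tab:proofs}
\end{table}

The closest work on fairness is by \citet{GSXCW23b}, who extend EBM to agents receiving several items. They approach sd-WEF through lexicographic dominance and its preservation under sums, and we take both ideas from them. Their brief argument asks whether two agents apply for the same item in a round. It does not discuss the rounds after one of the two has left, although these can decide the comparison (Example~\ref{eg:late}) and form the longest case of the original proof of sd-WEF. In our proof that case does not arise.

The closest work on incentives is by \citet{MS21}. They allow every item its own priority order, and prove that the adaptive Boston mechanism is partially strategyproof whenever each profile of identical priority orders has positive probability. Independent uniform orders give EBM, so their result implies sd-WSP for EBM, also in lexicographic form. It rests on their characterization of partial strategyproofness by swap monotonicity and upper invariance, which we do not need, and it does not address envy.

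Lexicographic strategyproofness was studied by \citet{Cho16}, and \citet{HLC15} proved lexicographic envy-freeness for random priority. Envy and incentives have also been linked in large markets \citep{JK07,AB19}. What we add is the hypothesis of Lemma~\ref{lem:main}, which covers a misreport and an exchange of preferences at the same time.

\section{Preliminaries}

We use the model and the properties of \citet{GSXCW23a}. There is a set $N$ of $n$ agents and a set $M$ of $n$ items.

\paragraph{Preferences.}
A \emph{profile} $R=(\succ_j)_{j\in N}$ lists a strict linear order on $M$ for each agent. We write $\tp(j,S)$ for the $\succ_j$-best item of a nonempty set $S\subseteq M$. The \emph{common prefix} of two orders is the longest list of items with which both begin.

\paragraph{Allocations, Assignments, and Mechanisms.}
A \emph{deterministic assignment} is a bijection $A\colon N\to M$, and a \emph{random allocation} is a probability vector $p=(p_o)_{o\in M}$. A \emph{random assignment} is a doubly stochastic matrix $P=[p_{j,o}]$, whose row $P_j$ is the allocation of agent $j$. A \emph{mechanism} $f$ sends each profile $R$ to a random assignment $f(R)$.

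\subsection{Economic Efficiency}

\begin{definition}[FERI]
For a deterministic assignment $A$, put $M_1=M$ and, for $r\ge1$,
\[
T_{A,r}=\{\tp(j,M_r): j\in N,\ A(j)\in M_r\},\qquad M_{r+1}=M_r\setminus T_{A,r}.
\]
Then $A$ satisfies \emph{FERI} if $o=\tp(A^{-1}(o),M_r)$ for all $r$ and all $o\in T_{A,r}$. A mechanism satisfies \emph{ep-FERI} if its output is always a convex combination of FERI assignments.
\end{definition}

\subsection{Fairness and Strategyproofness}

Given allocations $p$ and $q$, list the entries of $p-q$ in the order $\succ_j$, best item first. We write $p\sd_j q$ (\emph{stochastic dominance}) if all partial sums of this list are nonnegative. We write $p\ld_j q$ (\emph{lexicographic dominance}) if the list is zero or its first nonzero entry is positive. Two standard facts are used below.
\begin{itemize}
\item[(L1)] \emph{If $p\ld_j q$ and $q\sd_j p$, then $p=q$.} Otherwise the first nonzero partial sum of $q-p$ would be negative.
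\item[(L2)] \emph{If $p^h\ld_j q^h$ for finitely many indices $h$, and the weights $\alpha_h>0$ sum to one, then $\sum_h\alpha_hp^h\ld_j\sum_h\alpha_hq^h$.} At the first item where some $p^h-q^h$ is nonzero, if there is one, all of these differences are nonnegative and one is positive.
\end{itemize}
A mechanism $f$ has one of the following properties \citep{BM01,Nes17} if the stated condition holds for every profile $R$ and all agents $j,k$, where $P=f(R)$.

\paragraph{Strong equal treatment of equals (SETE).}
$p_{j,o}=p_{k,o}$ for every item $o$ in the common prefix of $\succ_j$ and $\succ_k$.

\paragraph{Sd-weak-envy-freeness (sd-WEF).}
If $P_k\sd_j P_j$, then $P_k=P_j$.

\paragraph{Sd-weak-strategyproofness (sd-WSP).}
If $R'$ differs from $R$ only in the preference of $j$ and $f(R')_j\sd_j P_j$, then $f(R')_j=P_j$.

\medskip\noindent
When two profiles $R$ and $R'$ appear, $\sd_j$ and $\ld_j$ always refer to $j$'s preference in $R$.

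\section{EBM Satisfies ep-FERI, sd-WEF, SETE, and sd-WSP}

\begin{definition}[EBM; \citealp{GSXCW23a}]
Start with all agents and items, and repeat the following \emph{round} until none remain.
\begin{enumerate}
\item Every remaining agent applies for her favorite remaining item.
\item Every item with applicants goes to one of them, drawn uniformly and independently.
\item The winners leave with their items.
\end{enumerate}
The $(j,o)$ entry of $\EBM(R)$ is the probability that $j$ receives $o$ when the profile is $R$.
\end{definition}

\begin{example}\label{eg:late}
Take the rankings
\[
\succ_1:\ a,c,d,b;\qquad \succ_2:\ a,d,c,b;\qquad \succ_3,\succ_4:\ b,c,d,a.
\]
Over $(a,b,c,d)$, agent $1$ gets $(\frac12,0,\frac14,\frac14)$ and agent $2$ gets $(\frac12,0,0,\frac12)$. They are both present only in round~1, where they apply for the same item, so comparing their simultaneous applications reveals no difference. Now exchange their rankings and follow agent $1$ alone. Round~1 is unchanged. If she loses it, she applies for $c$ in the original profile, but for $d$ in the new one, where $c$ goes to someone else.\hfill$\square$
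\end{example}

\begin{theorem}[\citealp{GSXCW23a}]\label{thm:ebm}
EBM is ep-FERI, sd-WEF, SETE, and sd-WSP.
\end{theorem}

The theorem rests on the following lemma, in which $j$ reports anything she likes and each other agent either keeps her own ranking or copies $j$'s true ranking.

\begin{lemma}\label{lem:main}
Let $j$ be an agent, and let $R=(\succ_i)_{i\in N}$ and $R'=(\succ'_i)_{i\in N}$ be profiles with ${\succ'_i}\in\{{\succ_i},{\succ_j}\}$ for all $i\ne j$. Then $\EBM(R)_j\ld_j\EBM(R')_j$.
\end{lemma}

\begin{proof}
Run EBM on $R$ and on $R'$ side by side. While every agent applies for the same item in both runs, use the same lottery winners, so that the same agents and items remain. Pause as soon as $j$ has won an item or a round begins in which some agent's two applications differ. After the pause, each run finishes with fresh lotteries. Condition on the history up to the pause, and let $p$ and $q$ be $j$'s conditional allocations under $R$ and $R'$. By (L2), it suffices to show $p\ld_j q$.

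If $j$ has already won, then $p=q$. Otherwise let $a$ be the $\succ_j$-best remaining item. Both $p$ and $q$ vanish on the items better than $a$, so it suffices to show that $p_a=1$ or $p_a>q_a$. Let $B$ and $B'$ be the sets of agents other than $j$ who now apply for $a$ under $R$ and $R'$, respectively. An agent $i\ne j$ whose two applications differ has ${\succ'_i}={\succ_j}$, and so lies in $B'\setminus B$. In particular, $B\subseteq B'$.

If $B=\emptyset$, then $p_a=1$. If $B\neq\emptyset$, then both runs give $a$ away in this round, and $p_a=1/(|B|+1)$. If $j$ does not apply for $a$ under $R'$, then $q_a=0<p_a$. If she does, then some other agent's applications differ, so $B\subsetneq B'$ and $q_a=1/(|B'|+1)<p_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ebm}]
Fix a profile $R$ and write $P=\EBM(R)$.

\medskip\noindent\textbf{(ep-FERI)}
Let $A$ be the outcome of any run. Suppose that $M_r$ is the set of items remaining at the start of round $r$, as it is for $r=1$. The remaining agents are then those with $A(j)\in M_r$, so $T_{A,r}$ is the set of items applied for in that round. Each of them goes to an applicant, which is the FERI condition for $r$, and the items left over form $M_{r+1}$. By induction $A$ satisfies FERI, the sets being empty after the last round. Finally, $P$ is a convex combination of such outcomes.

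\medskip\noindent\textbf{(sd-WEF)}
Obtain $R'$ from $R$ by exchanging the preferences of $j$ and $k$. Since EBM makes no use of the agents' names, $\EBM(R')_j=P_k$. Since ${\succ'_k}={\succ_j}$, Lemma~\ref{lem:main} applies and gives
\begin{equation}\label{eq:ef}
P_j\ld_j P_k\qquad\text{for all } j,k\in N.
\end{equation}
By (L1), this implies sd-WEF.

\medskip\noindent\textbf{(SETE)}
Suppose that $P_j$ and $P_k$ differ on the common prefix of $\succ_j$ and $\succ_k$. Then the first item $o$ at which they differ is the same in both orders. Applying \eqref{eq:ef} to $(j,k)$ and to $(k,j)$ gives $p_{j,o}>p_{k,o}>p_{j,o}$, a contradiction.

\medskip\noindent\textbf{(sd-WSP)}
If $R'$ differs from $R$ only in the preference of $j$, then $P_j\ld_j\EBM(R')_j$ by Lemma~\ref{lem:main}. By (L1), this implies sd-WSP.
\end{proof}

\section{Sd-WEF and the Adaptive Boston Mechanism}

The proof of Theorem~\ref{thm:ebm} is complete, and we now record a by-product. Let $\pi$ be a distribution on priority orders of $N$. The mechanism $\ABM^\pi$ \citep{Alc96,Dur19} draws one order from $\pi$ and then proceeds like EBM, except that each item goes to its applicant of highest priority. Even for uniform $\pi$ this differs from EBM \citep{GSXCW23a}, since losing one contest is evidence of low priority in the next.

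\begin{theorem}\label{thm:abm}
If $\pi$ gives every order positive probability, then Lemma~\ref{lem:main} holds with $\ABM^\pi$ in place of EBM. If $\pi$ is uniform, then $\ABM^\pi$ is ep-FERI, sd-WEF, SETE, and sd-WSP.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:main}, use the same priority order throughout both runs, and condition on a history $h$ up to the pause. An order produces $h$ exactly when each winner in $h$ outranks the other applicants for the item she won. No remaining agent is such a winner. Hence, if we move the remaining agents to the bottom of an order producing $h$, in any sequence, the new order also produces $h$. Given $h$, every relative order of the remaining agents therefore has positive probability.

Suppose that $j$ remains. For a set $S$ of other remaining agents, let $\lambda(S)$ be the probability, given $h$, that $j$ outranks all of $S$. Then $\lambda(\emptyset)=1$ and $\lambda(S)>0$. Also $\lambda(S')<\lambda(S)$ when $S\subsetneq S'$, because $j$ may outrank all of $S$ and yet be outranked by a member of $S'\setminus S$. These are the only properties of the winning probability $1/(|S|+1)$ used in Lemma~\ref{lem:main}, so the first claim follows.

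For uniform $\pi$, renaming the agents only permutes the rows of the output. Moreover, the argument for ep-FERI does not depend on how winners are chosen. The proof of Theorem~\ref{thm:ebm} thus applies unchanged.
\end{proof}

Of these four properties of uniform ABM, ep-FERI and SETE are due to \citet{GSXCW23a} and sd-WSP to \citet{MS21}. To our knowledge, sd-WEF is new.

\section{Conclusion and Future Work}

The fairness and incentive guarantees of EBM have a common source: neither lying nor being imitated can improve an agent's allocation lexicographically. Any mechanism that has this property and treats the agents' names symmetrically satisfies sd-WEF, SETE, and sd-WSP, by the proof of Theorem~\ref{thm:ebm}. It would be interesting to know which other first-choice maximal mechanisms have the property, and whether it has a useful analogue when rankings contain ties.

\begin{thebibliography}{99}

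\bibitem[Abdulkadiro\u{g}lu and S\"onmez(2003)]{AS03}
Abdulkadiro\u{g}lu, A., \& S\"onmez, T. (2003). School choice: A mechanism design approach. \emph{American Economic Review}, 93(3), 729--747.

\bibitem[Alcalde(1996)]{Alc96}
Alcalde, J. (1996). Implementation of stable solutions to marriage problems. \emph{Journal of Economic Theory}, 69(1), 240--254.

\bibitem[Azevedo and Budish(2019)]{AB19}
Azevedo, E. M., \& Budish, E. (2019). Strategy-proofness in the large. \emph{Review of Economic Studies}, 86(1), 81--116.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
Bogomolnaia, A., \& Moulin, H. (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2), 295--328.

\bibitem[Cho(2016)]{Cho16}
Cho, W. J. (2016). Incentive properties for ordinal mechanisms. \emph{Games and Economic Behavior}, 95, 168--177.

\bibitem[Dur(2019)]{Dur19}
Dur, U. (2019). The modified Boston mechanism. \emph{Mathematical Social Sciences}, 101, 31--40.

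\bibitem[Guo et~al.(2023a)]{GSXCW23a}
Guo, X., Sikdar, S., Xia, L., Cao, Y., \& Wang, H. (2023a). Favoring eagerness for remaining items: Designing efficient, fair, and strategyproof mechanisms. \emph{Journal of Artificial Intelligence Research}, 76. arXiv:2109.08856.

\bibitem[Guo et~al.(2023b)]{GSXCW23b}
Guo, X., Sikdar, S., Xia, L., Cao, Y., \& Wang, H. (2023b). First-choice maximality meets ex-ante and ex-post fairness. In \emph{Proceedings of IJCAI 2023}. arXiv:2305.04589.

\bibitem[Hosseini et~al.(2015)]{HLC15}
Hosseini, H., Larson, K., \& Cohen, R. (2015). Random serial dictatorship versus probabilistic serial rule: A tale of two random mechanisms. arXiv:1503.01488.

\bibitem[Hylland and Zeckhauser(1979)]{HZ79}
Hylland, A., \& Zeckhauser, R. (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2), 293--314.

\bibitem[Jackson and Kremer(2007)]{JK07}
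Jackson, M. O., \& Kremer, I. (2007). Envy-freeness and implementation in large economies. \emph{Review of Economic Design}, 11(3), 185--198.

\bibitem[Mennle and Seuken(2021)]{MS21}
Mennle, T., \& Seuken, S. (2021). Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \emph{Journal of Economic Theory}, 191, 105144. arXiv:1401.3675.

\bibitem[Nesterov(2017)]{Nes17}
Nesterov, A. S. (2017). Fairness and efficiency in strategy-proof object allocation mechanisms. \emph{Journal of Economic Theory}, 170, 145--168.

\end{thebibliography}

\end{document}
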